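\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Resonant Leptogenesis and Verifiable Seesaw on an Evaporating Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

If gravity becomes strong at a few TeV, a brane hot enough for
sphalerons loses its energy to bulk gravitons long before it can
expand. This is usually taken to exclude thermal leptogenesis below a
fundamental scale of about $10^3$ TeV. We show that the evaporation can
itself supply the departure from equilibrium. Distant branes generate
the trilinear coupling of a type-II seesaw and the mass splittings of
three singlet fermions. The CP asymmetry, which we obtain in closed
form, can be of order one while the Higgs triplet dominates the
neutrino masses. Given a lattice of hidden branes and a late release of
entropy, the observed baryon asymmetry is reached for six flat extra
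dimensions with a fundamental scale of $6$ TeV, at the LHC monojet
limit. At $15$ TeV it is reached independently of the initial singlet
abundance.

\end{abstract}

\maketitle

With $n$ flat extra dimensions of radius $R$ \cite{add}, the
fundamental scale $M_\ast$ is fixed by
\begin{eqnarray}
M_{\rm Pl}^2=R^nM_\ast^{n+2}\,,\qquad
M_{\rm Pl}=2.4\times10^{18}\,{\rm GeV}\,.
\end{eqnarray}
We take $n=6$, for which monojet searches require $M_\ast>5.9$ TeV
\cite{atlas}. In such theories small parameters can be shined to our
world from distant branes \cite{shine}. An example is the trilinear
coupling \cite{mrs} of the type-II seesaw \cite{mw}. Gu \cite{gu}
observed that shining can also provide the mass splitting for resonant
\cite{res} leptogenesis \cite{fy}, and estimated the baryon asymmetry
for $M_\ast=3$ TeV and singlets of $600$ GeV.

That estimate uses the ordinary radiation era, which does not exist at
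these temperatures. Above a normalcy temperature, here about $10$ GeV,
the brane cools mainly by emitting gravitons \cite{add2}. Their late
decays give still stronger limits \cite{bd,hs,gh}. Benakli and Davidson
\cite{bd} found that reheating to $100$ GeV needs a fundamental scale
near $10^6$ GeV for $n=6$. Pilaftsis \cite{pil} proposed to rely on
sphalerons at temperatures down to $5$ GeV, but the lattice rate
\cite{drt} shows that they stop near $130$ GeV. Other proposals modify
the sphalerons \cite{matsuda} or violate baryon number directly
\cite{direct}. Recent studies of leptogenesis at low reheating
temperature \cite{lowrh} are four-dimensional and have no bulk to
evaporate into.

Here we let the brane evaporate and compute the asymmetry made while it
does so. The gravitons decay on hidden branes, as suggested in Refs.
\cite{add2,hs}, and late entropy production dilutes the resulting dark
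radiation. Since evaporation is fast, a large CP asymmetry is needed. We
obtain it from three singlets with an $SO(3)$ symmetry broken to lepton
number, a structure due to Pilaftsis and Underwood \cite{pu} (see also
\cite{tri}). Cooling of a brane by graviton emission was considered for
an infinite warped dimension in Ref. \cite{amp}. To our knowledge, its
use to drive leptogenesis and the results (\ref{weak}), (\ref{strong})
and (\ref{yield}) below are new. They lower the scale of flat extra
dimensions compatible with thermal leptogenesis by about two orders of
magnitude.

\vspace{2mm}

Our brane carries the standard model (SM), a Higgs triplet $\xi$ and
three right-handed singlets $N_a$. The bulk contains a complex scalar
$\chi$ and a real symmetric traceless scalar $\Sigma_{ab}$. Under a
global $SO(3)\times U(1)_L$, the $N_a$ form a vector and $\Sigma$ a
quintet, both with $L=0$, while $\chi$ and $\xi^\ast$ have $L=2$. With
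$\psi_L$ and $\phi$ the lepton and Higgs doublets,
\begin{eqnarray}
\label{lag}
\mathcal{L}&\supset&-\frac{y_\alpha}{\sqrt2}\bar\psi_{L_\alpha}\phi\,
(N_1+iN_2)\nonumber\\
&&-\frac12\left(M_N\delta_{ab}+h\Sigma_{ab}\right)\bar N_a^cN_b
-\kappa\chi\phi^Ti\tau_2\xi\phi\nonumber\\
&&-\frac12f_{\alpha\beta}\bar\psi^c_{L_\alpha}i\tau_2\xi\psi_{L_\beta}
+{\rm H.c.}\,,
\end{eqnarray}
where $M_N$ and $h$ are real. On our brane the symmetry is broken only
by $y_\alpha$, which preserves a combination of $U(1)_L$ and the
rotations in the 1--2 plane. Radiative splittings of the singlets are
therefore of order $y^2M_N/16\pi^2$, with
$y^2=\sum_\alpha|y_\alpha|^2$. This is no larger than their widths.

One distant brane breaks $SO(3)$ maximally and another breaks $U(1)_L$.
For bulk masses equal to $M_\ast$, a source at distance $r$ shines the
value \cite{shine,mrs}
\begin{eqnarray}
\label{vev}
\langle\Sigma\rangle,\ \langle\chi\rangle\sim M_\ast\Delta(r)\,,\qquad
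\Delta(r)=\frac{K_2(M_\ast r)}{(2\pi)^3(M_\ast r)^2}\,.
\end{eqnarray}
For $M_\ast r=6$, $9$ and $12$ one has $\Delta=1.9\times10^{-7}$,
$3.1\times10^{-9}$ and $7.2\times10^{-11}$. The distances $r_\Sigma$ and
$r_\chi$ are inputs.

We make three cosmological assumptions.

(i) At an initial time our brane has a temperature $T_0\ll M_\ast$ and
the bulk is empty. The extra dimensions form a stabilized torus of
generic shape, so that the graviton spectrum has no large degeneracies.

(ii) The bulk contains the brane lattice of Ref. \cite{adm}, also used
in Ref. \cite{gu}, with
$N_b\sim(M_{\rm Pl}/M_\ast)^{4/3}\sim10^{19}$ parallel branes. Each
hidden brane carries a massless vector and a Goldstone boson.

(iii) Our brane holds a subdominant nonrelativistic component $X$, which
later dominates and decays into SM particles before nucleosynthesis.

\vspace{2mm}

The shined $\Sigma$ splits the singlets. We absorb a multiple of the
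unit matrix into $M_N$ and rotate in the 1--2 plane, which only rephases
$y_\alpha$. The general splitting then becomes
\begin{eqnarray}
\mathcal{M}=\begin{pmatrix}p&q&\sqrt2\,b\\ q&-p&0\\
\sqrt2\,b&0&\delta\end{pmatrix}
\end{eqnarray}
with real entries, and we take $b\neq0$. By Eq. (\ref{lag}) the state
$e=(1,-i,0)^T/\sqrt2$ decays into leptons and $e^\ast$ into antileptons.
Each has the width $2\omega$, where
\begin{eqnarray}
\omega=\frac{y^2M_N}{32\pi}\,.
\end{eqnarray}
The sum and the difference of the two decay matrices are
\begin{subequations}
\begin{eqnarray}
2\omega(ee^\dagger+e^\ast e^T)&=&2\omega P\,,\\
2\omega(ee^\dagger-e^\ast e^T)&=&2i\omega J\equiv D\,.
\end{eqnarray}
\end{subequations}
Here $P={\rm diag}(1,1,0)$, and the only nonzero entries of $J$ are
$J_{12}=-J_{21}=1$.

Since $\mathcal{M}\sim\omega$, we use the standard density matrix
equations \cite{kin}. For $z=M_N/T\gg1$ we may use Maxwell--Boltzmann
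statistics. Each singlet then has the equilibrium density and mean time
dilation factor
\begin{eqnarray}
n_{\rm eq}=\frac{T^3z^2K_2(z)}{\pi^2}\,,\qquad
k=\frac{K_1(z)}{K_2(z)}\,.
\end{eqnarray}
Let $n_{\rm eq}\mathbf{1}+\varrho$ be the matrix of singlet densities.
Let $\zeta T$ be the sum of the chemical potentials of $\psi_L$ and
$\phi^\ast$. We take it to be the same for all lepton flavors, which are
mixed by triplet exchange. Decays, inverse decays and oscillations give
\begin{subequations}
\label{kinetic}
\begin{eqnarray}
\dot\varrho&=&-k\left(i[\mathcal{M},\varrho]
+\omega\{P,\varrho\}\right)+kn_{\rm eq}\zeta D\nonumber\\
&&-(\dot n_{\rm eq}+\mathcal{A})\,\mathbf{1}\,,\\
\dot n_{L-B}&=&k\,{\rm Tr}(D\varrho)-4\omega kn_{\rm eq}\zeta\,.
\end{eqnarray}
\end{subequations}
The term $\mathcal{A}$ is the loss of singlets by annihilation into
bulk gravitons. It is flavor blind, and it has no inverse process
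because the graviton modes stay almost unoccupied. Hubble terms are
omitted, as will be justified below.

To solve these equations, let $E$ be the Hermitian matrix obeying
\begin{eqnarray}
\label{lyap}
-i[\mathcal{M},E]+\omega\{P,E\}=D\,.
\end{eqnarray}
Multiply the first of Eqs. (\ref{kinetic}) by $E$, take the trace and
add the second. The terms ${\rm Tr}(D\varrho)$ cancel, leaving
\begin{eqnarray}
\label{master}
\frac{d}{dt}\left[n_{L-B}+{\rm Tr}(E\varrho)\right]
&=&-\varepsilon\,(\dot n_{\rm eq}+\mathcal{A})\nonumber\\
&&-\Gamma_Wkn_{\rm eq}\zeta\,,
\end{eqnarray}
with $\varepsilon={\rm Tr}E$ and $\Gamma_W=4\omega-{\rm Tr}(ED)$. Thus
$\varepsilon$ is the CP asymmetry summed over the three singlets, and
$\Gamma_W$ governs the washout.

Write $E=S+ia$, with $S$ real symmetric and $a$ real antisymmetric. The
real part of Eq. (\ref{lyap}) is
$[\mathcal{M},a]+\omega\{P,S\}=0$. Its 33 entry gives $a_{13}=0$, and
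the other entries give
\begin{subequations}
\begin{eqnarray}
\omega S_{11}&=&-\omega S_{22}=qa_{12}\,,\\
\omega S_{12}&=&ba_{23}/\sqrt2-pa_{12}\,,\\
\omega S_{13}&=&-qa_{23}\,,\\
\omega S_{23}&=&(p+\delta)a_{23}-\sqrt2\,ba_{12}\,.
\end{eqnarray}
\end{subequations}
We define
\begin{subequations}
\begin{eqnarray}
U&=&\omega^2+q^2+b^2+p^2\,,\\
V&=&\omega^2+q^2+b^2+(p+\delta)^2\,,\\
F&=&UV-b^2(2p+\delta)^2\,.
\end{eqnarray}
\end{subequations}
The imaginary part is $\omega\{P,a\}-[\mathcal{M},S]=2\omega J$. Its 23,
12 and 13 entries become
\begin{subequations}
\begin{eqnarray}
Va_{23}&=&\sqrt2\,b(2p+\delta)a_{12}\,,\\
Ua_{12}&=&\omega^2+b(2p+\delta)a_{23}/\sqrt2\,,\\
b\,\omega S_{33}&=&2q\left(ba_{12}-\delta\,a_{23}/\sqrt2\right).
\end{eqnarray}
\end{subequations}
The first two yield $a_{12}=\omega^2V/F$. Using ${\rm Tr}E=S_{33}$ and
${\rm Tr}(ED)=4\omega a_{12}$, we arrive at
\begin{eqnarray}
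\label{cp}
\varepsilon=\frac{2\omega qU}{F}\,,\qquad
\Gamma_W=4\omega\left(1-\frac{\omega^2V}{F}\right).
\end{eqnarray}
The Cauchy--Schwarz inequality gives
$(b^2+p^2)[b^2+(p+\delta)^2]\geq b^2(2p+\delta)^2$, so that
$F>\omega^2V$ and $\Gamma_W>0$. No expansion in $\omega/\mathcal{M}$ has
been made and no regulator is needed. For $p=\delta=0$,
\begin{eqnarray}
\label{cp0}
\varepsilon=\frac{2\omega q}{\omega^2+q^2+b^2}\,,\qquad
\frac{\varepsilon}{\Gamma_W}=\frac{q}{2(q^2+b^2)}\,.
\end{eqnarray}
In particular, $|\varepsilon|=2/3$ when $|q|=b=\omega$.

We next compute the two sources in Eq. (\ref{master}). There are
$\pi^3M_{\rm Pl}^2m^5dm/M_\ast^8$ spin-2 modes with masses in $dm$.
Their widths into the SM and into one Majorana singlet are
\cite{grw,gh}
\begin{subequations}
\begin{eqnarray}
\Gamma_{\rm SM}&=&\frac{283\,m^3}{960\pi M_{\rm Pl}^2}\,,\\
\Gamma_{NN}&=&\frac{m^3}{320\pi M_{\rm Pl}^2}\,
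\Phi\!\left(\frac{M_N^2}{m^2}\right),
\end{eqnarray}
\end{subequations}
where $\Phi(u)=(1-4u)^{3/2}(1+8u/3)$. By detailed balance, a channel of
width $\Gamma$ creates $5\Gamma m^2TK_1(m/T)/2\pi^2$ gravitons per mode,
time and volume. They carry the energy $5\Gamma m^3TK_2(m/T)/2\pi^2$.
The power lost per unit volume is therefore
\begin{eqnarray}
\label{power}
Q=\frac{283\,T^{13}}{384M_\ast^8}\int_0^\infty\!dx\,x^{11}K_2(x)
=1.30\times10^7\,\frac{T^{13}}{M_\ast^8}\,,
\end{eqnarray}
the integral being $2^{10}\,4!\,6!$. The typical graviton mass is $11T$,
which lies below $M_\ast$ in our examples.\footnote{We omit scalar
gravitons. They add at most about $20\%$ to the emission \cite{gh},
which is equivalent to a $2\%$ shift of $M_\ast$. They decay into the
hidden Goldstone bosons at a rate comparable to Eq. (\ref{hidden}).}
Each annihilation removes two singlets, so
\begin{subequations}
\begin{eqnarray}
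\mathcal{A}&=&\frac{T^{12}}{64M_\ast^8}\,I(z)\,,\\
I(z)&=&\int_{2z}^\infty dx\,x^{10}K_1(x)\,\Phi(z^2/x^2)\,.
\end{eqnarray}
\end{subequations}
The trapezoidal rule with unit step gives $I(7)\simeq3.6\times10^4$ and
$I(12)\simeq68$.

The plasma has the energy density $\rho=\pi^2g_\ast T^4/30$, with
$g_\ast=106.75$. From $\dot\rho=-Q$ we find the cooling rate and the
elapsed time,
\begin{subequations}
\label{cooling}
\begin{eqnarray}
\gamma&\equiv&-\frac{\dot T}{T}=9.3\times10^4\,\frac{T^9}{M_\ast^8}\,,\\
t&=&\frac{1}{9\gamma(T)}-\frac{1}{9\gamma(T_0)}\,.
\end{eqnarray}
\end{subequations}
At $T=160$ GeV and $M_\ast=6$ TeV, $\gamma$ exceeds the Hubble rate $H$
by a factor $10^8$. The volume is thus constant during leptogenesis. To
have $\gamma<H$ while sphalerons are active one would need
$M_\ast\gtrsim50$ TeV, whatever the later fate of the gravitons.

Sphalerons relax the baryon number at the rate
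$(39/4)\Gamma_{\rm sph}/T^3$ \cite{ks}. The lattice result \cite{drt} is
$\Gamma_{\rm sph}/T^4=8\times10^{-7}$ above $159$ GeV, and
$\ln(\Gamma_{\rm sph}/T^4)=0.83\,T/{\rm GeV}-147.7$ between $130$ and
$159$ GeV. We define the decoupling temperature $T_s$ by requiring the
remaining time integral of the relaxation rate to equal one. This means
$\Gamma_{\rm sph}/T^4\simeq0.085\,\gamma/{\rm GeV}$, so that
\begin{eqnarray}
T_s\simeq160\ (150)\,{\rm GeV}\quad{\rm for}\quad
M_\ast=6\ (15)\,{\rm TeV}\,.
\end{eqnarray}

Equation (\ref{cooling}) shows why the singlet sector of Ref. \cite{gu}
has to be changed. At $M_\ast=3$ TeV the brane stays above $160$ GeV for
about $10^2\,{\rm GeV}^{-1}$. For $y\sim10^{-7}$, only a fraction of
order $10^{-10}$ of the singlets decays in that time. Even at $6$ TeV,
timely decays need $y^2\gtrsim10^{-6}$. The CP asymmetry of a single
pair is of order $y'/y$, where $y'$ is its lepton number violating
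Yukawa coupling. The neutrino mass
$yy'\langle\phi\rangle^2/M_N$ then limits it to about $10^{-5}$.
Equation (\ref{cp}) has no such suppression.

To relate $\zeta$ to the baryon density, we take the sphalerons and the
Yukawa interactions of the two heavier generations to be in equilibrium.
Let $\mu_q$, $\mu_\ell$ and $\mu_H$ be the chemical potentials of the
quark doublets, $\psi_L$ and $\phi^\ast$. Strong sphalerons set
$\mu_{u_R}=\mu_{d_R}=\mu_q$, while $\mu_{e_R}=0$. Weak sphalerons and
hypercharge neutrality require
\begin{eqnarray}
3\mu_q+\mu_\ell=0\,,\qquad 6\mu_q-5\mu_\ell+10\mu_H=0\,.
\end{eqnarray}
With $n_B=2\mu_qT^2$ and $n_L=(8\mu_\ell-2\mu_H)T^2/6$ we obtain
\begin{eqnarray}
\label{chem}
n_B=-\frac{20}{53}\,n_{L-B}=-\frac{20}{51}\,\zeta T^3\,.
\end{eqnarray}
The two coefficients become $2/5$ and $1/3$ if only the third generation
is equilibrated, and $28/79$ and $14/33$ if all three are. By Eqs.
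(\ref{master}) and (\ref{chem}), the asymmetry is washed out at the rate
\begin{eqnarray}
W=\frac{51}{53}\,\Gamma_W\,\frac{z^2K_1(z)}{\pi^2}\,.
\end{eqnarray}

Two limits of Eq. (\ref{master}) are useful. Suppose first that the
singlets start with their thermal abundance, as in Ref. \cite{gu}, and
decay before $T_s$, with negligible washout and annihilation. Then
$\varrho$ vanishes at both ends, and
\begin{eqnarray}
\label{weak}
n_B=-\frac{20}{53}\,\varepsilon
\left[n_{\rm eq}(T_0)-n_{\rm eq}(T_s)\right].
\end{eqnarray}
If instead $W\gg\gamma$, the initial state is forgotten and the terms on
the right of Eq. (\ref{master}) balance. Since
$-\dot n_{\rm eq}=\gamma n_{\rm eq}(kz+3)$,
\begin{eqnarray}
\label{strong}
n_B=-\frac{20}{51}\,\frac{\varepsilon\gamma T^3}{\Gamma_W}
\left(z+\frac3k-\frac{\mathcal{A}}{\gamma kn_{\rm eq}}\right)
\bigg|_{T_s}.
\end{eqnarray}
The bracket depends only on $z$, and the four-dimensional Planck mass
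has dropped out. The $\mathcal{A}$ term would generate an asymmetry even
at constant temperature.

It remains to follow the evaporated energy $\rho_0=\rho(T_0)$. Decays
into different branes add incoherently, so the hidden vectors alone give
each graviton the width
\begin{eqnarray}
\label{hidden}
\Gamma_G=\frac{N_b\,m^3}{80\pi M_{\rm Pl}^2}\,.
\end{eqnarray}
The branching ratio into the SM is of order $10^{-18}$. Even the
lightest mode, with $m=1/R\simeq80$ MeV for $M_\ast=6$ TeV, decays
within about $0.1$ s. The limits of Refs. \cite{bd,hs,gh} on visible
decays therefore do not apply.

Weighted with the spectrum in Eq. (\ref{power}), the mean of $m^{-3}$ is
$(9.3\,T)^{-3}$. Averaging over the cooling history, with weight
$4T^3dT/T_0^4$, turns this into $4(9.3\,T_0)^{-3}$. In both examples
below the mean lifetime is then less than $10^{-2}/H(T_0)$. To this
accuracy, $\rho_0$ becomes dark radiation before the universe expands.

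Afterwards the dark radiation density $\rho_D$ falls as the fourth power
of the scale factor and $n_B$ as the third. The ratio $n_B/\rho_D^{3/4}$
is thus conserved, also during the decay of $X$. At a few MeV we have
$\rho_D=(7\pi^2/120)\Delta N_{\rm eff}T^4$ and
$s=(2\pi^2/45)\,10.75\,T^3$. Hence
\begin{eqnarray}
\label{yield}
\left.\frac{n_B}{s}\right|_{\rm today}
=0.14\,(\Delta N_{\rm eff})^{3/4}\,\frac{n_B(T_s)}{\rho_0^{3/4}}\,.
\end{eqnarray}
The abundance and lifetime of $X$ enter only through
$\Delta N_{\rm eff}$. The mechanism succeeds if Eq. (\ref{yield})
reaches the observed $8.7\times10^{-11}$ for
$\Delta N_{\rm eff}\leq0.1$, a range allowed by the data \cite{planck}.

Three omitted effects should be checked. First, washout by the triplet
requires its decay into two Higgs doublets. That width is of order
$\kappa^2\langle\chi\rangle^2/8\pi m_\xi\sim10^{-19}$ GeV and is
negligible. Second, operators at the fundamental scale let the singlets
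annihilate into SM particles. For
$\langle\sigma v\rangle\lesssim1/4\pi M_\ast^2$, the ratio
$n_{\rm eq}\langle\sigma v\rangle/\omega$ is below $0.01$ in our first
example and below $0.15$ in the second. Third, the Higgs background
shifts $\delta$ by $-y^2\langle\phi^\dagger\phi\rangle_T/2M_N$, at most
about $\omega/2$ in size. For $p=0$ and $b=\omega$, Eq. (\ref{cp}) shows
that this changes $\varepsilon$ and $\varepsilon/\Gamma_W$ by less than
$7\%$.

Our first example lies at the monojet limit:
\begin{eqnarray}
\label{A}
&M_\ast=6\,{\rm TeV},\quad M_N=2.4\,{\rm TeV},\quad
T_0=200\,{\rm GeV},&\nonumber\\
&\omega=b=300\,{\rm keV},\quad q=-15\,{\rm keV},\quad p=\delta=0\,.&
\end{eqnarray}
It corresponds to $y=3.5\times10^{-3}$, and to $h\simeq0.4$ for
$M_\ast r_\Sigma=6$. Equation (\ref{cp0}) gives $\varepsilon=-0.050$.
The cooling rate falls from $2.8\times10^{-5}$ GeV to
$3.8\times10^{-6}$ GeV, and $T_s$ is reached at
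$t_s=2.5\times10^4\,{\rm GeV}^{-1}$. This is about thirty sphaleron
relaxation times.

The conditions for Eq. (\ref{weak}) hold. For $|q|\ll\omega$, the
characteristic polynomial of $-i\mathcal{M}-\omega P$ is
$(\lambda+\omega)(\lambda^2+\omega\lambda+2\omega^2)$. Thus $\varrho$
relaxes at least at the rate $k\omega$, and $k\omega t_s\simeq7$. Its
residual value at $T_s$ is of order
$|\dot n_{\rm eq}|/k\omega\simeq0.01\,n_{\rm eq}(T_0)$, and
${\rm Tr}(E\varrho)$ is, like $\varepsilon$, odd in $q$. Moreover,
$Wt_s<10^{-3}$ and $\mathcal{A}/k\omega n_{\rm eq}\lesssim0.03$. With
$n_{\rm eq}(T_0)=301\,{\rm GeV}^3$ and
$n_{\rm eq}(T_s)=10\,{\rm GeV}^3$, we find
$n_B\simeq5.5\,{\rm GeV}^3$ and
\begin{eqnarray}
\label{resultA}
\frac{n_B}{s}\simeq7\times10^{-9}\,(\Delta N_{\rm eff})^{3/4}\,.
\end{eqnarray}
The observed value is reached at
$\Delta N_{\rm eff}\simeq3\times10^{-3}$. At $\Delta N_{\rm eff}=0.1$ it
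is exceeded more than tenfold, whereas the corrections listed above are
at the level of $10$--$20\%$. Equations (\ref{kinetic}) are unchanged
when $\omega$, $\mathcal{M}$ and $1/t$ are scaled as $M_\ast^{-8}$, so
this solution extends over the whole range from $6$ to $15$ TeV.

The dilution is easy to supply. If $X$ decays at the temperature $T_R$,
its initial density must be $\rho_X\simeq\frac34T_Rs$, where
$s=6\times10^{10}\,{\rm GeV}^3$ is the final entropy per initial volume.
For $T_R=10$ MeV this is $0.8\%$ of $\rho_0$. A weakly coupled scalar
with mass $m_X=6$ GeV, amplitude $5$ TeV and lifetime near $10^{-2}$ s
has these properties. Its oscillating pressure radiates gravitons of
mass $2m_X$ at a rate of order
$\pi^3(2m_X)^5\rho_X/M_\ast^8\simeq0.04\,H(T_0)$, so it survives.

Our second example needs no assumption about the initial singlets:
\begin{eqnarray}
\label{B}
&M_\ast=15\,{\rm TeV},\quad M_N=1.05\,{\rm TeV},&\nonumber\\
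&\omega=b=-q=25\,{\rm keV},\quad p=\delta=0\,.&
\end{eqnarray}
Here $y=1.5\times10^{-3}$, and $h\simeq0.8$ for $M_\ast r_\Sigma=9$. We
have $\varepsilon=-2/3$ and $\Gamma_W=8\omega/3$. At $T_s$ one finds
$z=7$, $\gamma=1.4\times10^{-9}$ GeV and $W\simeq100\gamma$. Between
$210$ GeV and $T_s$,
\begin{eqnarray}
\int Wdt=\frac{51\,\Gamma_W}{53\pi^2\,7^9\,\gamma(T_s)}
\int_5^7dz\,z^{10}K_1(z)\simeq19\,,
\end{eqnarray}
which erases any earlier asymmetry. The term ${\rm Tr}(E\varrho)$ is of
relative order $n_{\rm eq}/T^3\simeq3\times10^{-3}$. The time derivative
dropped in Eq. (\ref{strong}) is a correction of about
$10\gamma/W\simeq0.1$. The bracket equals $7+3.7-2.7=8.0$, so that
$n_B\simeq150\,{\rm GeV}^3$ and
\begin{eqnarray}
\label{resultB}
\frac{n_B}{s}\simeq1.4\times10^{-9}\,(\Delta N_{\rm eff})^{3/4}
\left(\frac{\rm TeV}{T_0}\right)^3.
\end{eqnarray}
For every $T_0$ between $210$ GeV and $1$ TeV, the observed asymmetry is
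obtained with $\Delta N_{\rm eff}\simeq0.02\,(T_0/{\rm TeV})^4$.

\vspace{2mm}

The light neutrinos receive masses from the singlets and from the
triplet. The singlet term is proportional to
$e^\dagger(M_N+\mathcal{M})^{-1}e^\ast$. Its leading order vanishes
because $e^\dagger e^\ast=0$, and the next order is $-(p+iq)/M_N^2$.
This gives a matrix of rank one, with the mass
\begin{eqnarray}
m_\nu^N=\frac{y^2\langle\phi\rangle^2}{M_N^2}\,|p+iq|\,,\qquad
\langle\phi\rangle=174\,{\rm GeV}\,.
\end{eqnarray}
It equals $1.0\times10^{-3}$ eV for Eq. (\ref{A}) and
$1.6\times10^{-3}$ eV for Eq. (\ref{B}), or $2$--$3\%$ of the
atmospheric scale. The splitting is compared with $M_N$ in the neutrino
mass but with $\omega$ in Eq. (\ref{cp}), which is why a CP asymmetry of
order one is allowed. The triplet contributes, as in Refs.
\cite{mrs,gu},
\begin{eqnarray}
(m_\nu)_{\alpha\beta}=-f_{\alpha\beta}\,
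\frac{\kappa\langle\chi\rangle\langle\phi\rangle^2}{m_\xi^2}\,.
\end{eqnarray}
For $M_\ast r_\chi=12$, Eq. (\ref{vev}) gives
$\langle\chi\rangle\simeq0.43$ keV and $1.1$ keV in the two examples.
Taking $m_\xi=2$ TeV, with $\kappa=0.2$ and $0.08$ respectively, we get
$m_\nu\simeq-0.66f$ eV. The observed masses then correspond to $f$ of
order $0.1$.

\vspace{2mm}

The seesaw therefore remains verifiable. The triplet decays almost only
into leptons, and the branching ratios of
$\xi^{\pm\pm}\to l_\alpha^\pm l_\beta^\pm$ measure the neutrino mass
matrix \cite{krr} up to the small singlet term. The graviton emission
that drives leptogenesis also produces monojets, and our first example
lies just beyond their present reach. Searches for virtual gravitons and
black holes can give stronger limits, but these depend on the physics at
the cutoff. The singlets mix with the light neutrinos at the level of
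$3\times10^{-4}$ and, unlike those of Ref. \cite{gu}, are not expected
to be seen at colliders.

\vspace{2mm}

In summary, graviton evaporation can take the place of the Hubble
expansion in resonant leptogenesis. We derived the cooling rate, the CP
asymmetry, the washout rate, and a relation between the baryon asymmetry
and the dark radiation. Shining from distant branes then accounts for
both the baryon asymmetry and a verifiable type-II seesaw with a
fundamental scale as low as $6$ TeV. The hot initial state, the hidden
branes and the late-decaying component are assumptions, and we have not
built an inflationary model for them. The size of the asymmetry depends
on the late dilution, so it is accommodated rather than predicted.

\end{document}
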